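\documentclass[12pt]{amsart}

\usepackage[onehalfspacing]{setspace}
\usepackage{amssymb}
\usepackage{natbib}

\def\la{\lambda}
\def\La{\Lambda}
\def\al{\alpha}
\def\ta{\theta}
\def\g{\gamma}
\def\ep{\varepsilon}
\def\Re{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\E{\mathbf{E}}
\def\T{\mathcal{S}}
\def\W{\mathcal{W}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\slope}{slope}

\newcommand{\df}[1]{\textit{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The size of statistical discrimination]{A quantitative characterization of ``Phelpsian'' statistical discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chambers and Echenique proved that a set of signals rules out statistical discrimination exactly when it is identified, and exactly when it admits fair valuations, and that firms with two tasks suffice to check this. We prove a quantitative version for every set of signals. With $n$ skill types, the largest wage gap between equally skilled populations is twice the error of the best fair valuation, and is within a factor $n$ of the Wasserstein diameter of the largest identified set. Firms with two tasks determine all these quantities up to a factor $n^{1+o(1)}$. The factor $n$ is optimal up to an additive one, and the exponent in the last bound is optimal.
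\end{abstract}

\maketitle

\section{Introduction}

Two groups of workers with the same skills can earn different average wages if employers learn about them through different signals. This explanation of discrimination goes back to \citet{phelps} and \citet{aigner}. \citet{ce} determine which sets of signals rule it out. Their main theorem says that five properties of a set of signals are equivalent: no firm discriminates; no firm with two tasks discriminates; the distribution of signals is identified from the distribution of skills; every firm's wages are the expectation of a ``fair'' payoff that depends only on skill; and every firm with two tasks has such a payoff.

These properties rarely hold exactly. With $n$ skill types, any $n+1$ distinct signals violate all of them. \citet{eosv22}, who derive the equivalence of non-discrimination and identification from the theorem of \citet{blackwell}, read the result as saying that discrimination is inevitable.\footnote{\citet{eosv25} use the same model to study employers who misperceive the distribution of skills.} This leaves the question of magnitudes. If wage gaps are small, are signals nearly identified? If firms with two tasks discriminate little, how much can other firms discriminate?

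We answer these questions, with no assumption on the set of signals. To each of the five properties we attach a number that measures how badly it fails, and we show that each number is bounded by a multiple of every other. The theorem of Chambers and Echenique is the case in which the numbers are zero.

First, the largest wage gap at a firm is exactly twice the error of its best fair valuation. This is an instance of the duality of uniform approximation. Second, the failure of identification, measured in Wasserstein distance, is at most $n$ times the largest wage gap. For even $n$ the best constant is exactly $n-1$. Third, and this is the main result, the failure of identification is at most $n^{1+o(1)}$ times the largest wage gap at a firm with \emph{two} tasks. In the worst case, then, two tasks detect a failure of identification almost as well as any number of tasks. The exponent is optimal. In fact a third task can already multiply the largest wage gap by a factor of order $n$.

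The closest mathematical results compare two fixed distributions. Comparisons of experiments through decision problems with a given number of actions are classical \citep{torgersen}, and \citet{gpr} study distances between information structures based on their values. That the values of two-action problems determine a distribution is the uniqueness theorem for lift zonoids \citep{km}. For arbitrary distributions on a ball in $\Re^d$, one-dimensional projections control the Wasserstein distance only with H\"older exponent $2/(d+2)$; the bound is due to Bobkov and G\"otze, and \citet{nws} show that it is sharp. For distributions with $N$ atoms, \citet[Lemma 3.1]{dwyz} give a linear bound, for the Euclidean metric, with constant $N^2\sqrt d$. In our setting this is of order $n^{5/2}$, and it uses all Lipschitz functions of a projection, while two tasks provide a single kink. The dual of our problem is to interpolate data by a two-layer neural network of small total weight. \citet{belm} obtain nearly optimal weights for the approximate fitting of well-dispersed data. Our signals are arbitrary, and may cluster at many scales.

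\section{The model}

\subsection{Notation}
For a Borel subset $X$ of a Euclidean space, $\Delta(X)$ is the set of Borel probability measures on $X$, and $\delta_x$ is the point mass at $x$. We write $e_i$ for the coordinate vectors and $\mathbf 1$ for the vector of ones.

\subsection{The model}
The model is that of \citet{ce}. There is a set $\Theta$ of $n\geq 2$ skill types. A \df{signal} is a posterior belief $s\in\Delta(\Theta)$ about a worker's skill, and $\T\subseteq\Delta(\Theta)$ is a nonempty Borel set of signals. A task, or \df{action}, is a vector $a\in\Re^\Theta$ of revenues. A firm with a finite set $A$ of actions pays a worker with signal $s$ the wage
\[ v_A(s)=\max_{a\in A}a\cdot s. \]
A population is described by an information structure $\pi\in\Delta(\T)$. Its distribution of skills is $p_\pi=\int s\,d\pi(s)$. We call $\pi,\pi'\in\Delta(\T)$ \df{equally skilled} if $p_\pi=p_{\pi'}$.

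To speak of the size of a wage gap we need a unit of revenue. An action is \df{normalized} if $\max_\ta a(\ta)-\min_\ta a(\ta)\leq 1$. A \df{menu} is a nonempty finite set of normalized actions. Every firm has a menu after a change of units. The corresponding distance between signals is total variation,
\[ d(s,t)=\tfrac12\|s-t\|_1=\max\{a\cdot(s-t): a\text{ normalized}\}. \]
The distance between populations is the Wasserstein distance
\[ \W(\pi,\pi')=\sup\Big\{\int f\,d(\pi-\pi') : f\text{ is $1$-Lipschitz for }d\Big\}. \]

For a menu $A$, define its \df{wage gap} and its \df{unfairness} by
\begin{align*}
D(A)&=\sup\Big\{\int v_A\,d(\pi-\pi') : \pi,\pi'\text{ equally skilled}\Big\},\\
F(A)&=\inf_{\al\in\Re^\Theta}\ \sup_{s\in\T}|v_A(s)-\al\cdot s|.
\end{align*}
Let $D_k$ and $F_k$ be their suprema over menus with at most $k$ actions, and $D_\infty$ and $F_\infty$ their suprema over all menus. Finally, let
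\[ I=\sup\{\W(\pi,\pi') : \pi,\pi'\text{ equally skilled}\}. \]
An observer who knows only the distribution of skills can place $\pi$ in a set of diameter at most $I$, and no smaller number has this property.

In these terms, Theorem 1 of \citet{ce} says that, for closed $\T$, if one of $D_\infty$, $D_2$, $I$, $F_\infty$ and $F_2$ is zero, then all are.

\subsection{Motivation and two examples}
Let $n=2$, and identify a signal with the probability of the first skill type. Then $d(s,t)=|s-t|$, and the functions $v_A$ are the piecewise linear convex functions with slopes in $[-1,1]$.

Suppose first that $\T=\{0,h,1\}$, with $0<h<1$. Any difference of equally skilled populations is a multiple of $(1-h)\delta_0+h\delta_1-\delta_h$. Using the wage $|s-h|$ we find that
\[ D_2=D_\infty=I=2h(1-h). \]
The set is discriminatory for every $h$. But when $h$ is small the wage gap is small, and so is the failure of identification.

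One might try to generalize this by fixing two populations and bounding their distance by their wage gap. That cannot work. Let $\pi'$ be uniform on the $m$ odd multiples of $1/(2m)$ in $[0,1]$, and obtain $\pi$ by moving each signal up or down by $1/(2m)$, with equal probability. Then $\W(\pi,\pi')=1/(2m)$. The second differences of $v_A$ along the grid are nonnegative and sum to at most $1/m$, so that
\[ 0\leq\int v_A\,d(\pi-\pi')\leq \frac1{2m^2} \]
for every menu. The ratio of distance to wage gap is unbounded, even with two skill types. However, a set that contains these signals also contains $0$, $1/2$ and $1$, and so it supports \emph{other} populations with a large wage gap. Our theorem says that this always happens.

\subsection{When discrimination is small}

\begin{theorem}\label{thm:main}
The following hold for every $n$ and every $\T$.
\begin{enumerate}
\item For every menu $A$, $D(A)=2F(A)$, and the infimum in $F(A)$ is attained. In particular, $D_2=2F_2$ and $D_\infty=2F_\infty$.
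\item $D_\infty\leq I\leq nD_\infty$. If $n$ is even, then $I\leq(n-1)D_\infty$.
\item For every $\ep>0$,
\[ D_2\leq D_\infty\leq I\leq C_\ep\, n^{1+\ep}D_2, \]
where $C_\ep$ depends only on $\ep$.
\end{enumerate}
\end{theorem}

The constants do not depend on the number of signals, or on how close together the signals are. The next result shows that they must grow linearly in $n$.

\begin{proposition}\label{prop:sharp}
Each of the following inequalities holds for some set $\T$ of at most $n+1$ signals.
\begin{enumerate}
\item $I>(n-1-\eta)D_\infty$, for any given $\eta>0$.
\item $D_\infty>\frac{1}{8k}\lfloor n/2\rfloor D_k$, for any given $k\geq2$.
\item $D_3>\frac19\lfloor (n+1)/6\rfloor D_2$, provided that $n\geq5$.
\end{enumerate}
\end{proposition}

So the supremum of $I/D_\infty$ over discriminatory sets of signals is $n-1$ for even $n$, and lies in $[n-1,n]$ for odd $n$. The suprema of $I/D_2$, of $D_3/D_2$, and of $D_\infty/D_k$ for each fixed $k\geq 2$, are all $n^{1+o(1)}$.

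\subsection{Connection to Bayesian persuasion}
Let $T$ be the closed convex hull of $\T$, and $\partial T$ the set of its extreme points. As in \citet{kg}, the value of an optimal information structure is
\[ W_A(p)=\max\Big\{\int v_A\,d\pi : \pi\in\Delta(T),\ p_\pi=p\Big\},\qquad p\in T. \]
Chambers and Echenique show that every $W_A$ is linear if and only if $\partial T$ is non-discriminatory. Theorem~\ref{thm:main} measures the departure from linearity.

\begin{corollary}\label{cor:kg}
For every menu $A$, the uniform distance on $T$ from $W_A$ to the linear functions is half the wage gap of $A$ for the signal set $\partial T$. If this distance is at most $\eta$ for all menus with two actions, then it is at most $C_\ep n^{1+\ep}\eta$ for all menus.
\end{corollary}

\section{Conclusion}

The equivalence of non-discrimination, identification and fair remuneration survives approximation, and errors are transmitted linearly. A bound on the residuals of linear wage equations for firms with two tasks gives a bound on the wage gap at every firm, and on the size of every identified set. The loss is a factor that is essentially the number of skill types.

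Two questions remain open. We have found the optimal exponent in the bound for two tasks, but we do not know whether the factor $n^\ep$ can be removed. And for odd $n$ we do not know whether the best constant for unrestricted menus is $n-1$.

\section{Proofs}

We first reduce to populations with few signals. This is where we use the freedom to change the populations.

\begin{lemma}\label{lem:few}
Let $f:\Delta(\Theta)\to\Re$ be continuous, and let $\pi,\pi'$ be equally skilled. There is an equally skilled pair $\tilde\pi,\tilde\pi'\in\Delta(\T)$, whose support sizes add up to at most $n+1$, with $\int f\,d(\tilde\pi-\tilde\pi')\geq\int f\,d(\pi-\pi')$.
\end{lemma}

\begin{proof}
The mean of a bounded random vector lies in the convex hull of its range. Applying this to $(s,f(s))$, we may assume that $\pi$ and $\pi'$ are supported on a finite subset of $\T$. Maximize $\int f\,d(\tilde\pi-\tilde\pi')$ over pairs of nonnegative measures on this subset, subject to $\int s\,d\tilde\pi=\int s\,d\tilde\pi'$ and $\int d\tilde\pi=1$. These $n+1$ equations imply that $\int d\tilde\pi'=1$. A basic optimal solution of this linear program has at most $n+1$ positive coordinates.
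\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

(1) Linear functions integrate to zero against $\pi-\pi'$ when $p_\pi=p_{\pi'}$. Hence $D(A)\leq 2F(A)$.

Conversely, let $\Gamma$ be the convex hull of $\{(s,v_A(s)):s\in\T\}$, and let $u(x)=\sup\{y:(x,y)\in\Gamma-\Gamma\}$. The function $u$ is concave and bounded on its domain, and $u(0)\leq D(A)$. The domain is convex and symmetric, so $0$ is in its relative interior. Thus $u$ has a supergradient $\al$ at $0$ \citep[Theorem 23.4]{rockafellar}. For $s,t\in\T$ we obtain
\[ v_A(s)-v_A(t)\leq u(s-t)\leq D(A)+\al\cdot(s-t). \]
So the values of $v_A(s)-\al\cdot s$ lie in an interval of length $D(A)$. Adding a multiple of $\mathbf 1$ to $\al$ centers the interval at zero.

(2) Every $v_A$ is $1$-Lipschitz, so $D_\infty\leq I$. For the other inequality, let $\mathcal V$ be the set of functions $v_A$, with $A$ a menu. It is closed under finite maxima, convex combinations, and the addition of constants. It contains the constants, and also each function $d(\cdot,t)$, because $d(s,t)=\max_{E\subseteq\Theta}(s(E)-t(E))$.

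Let $f$ be $1$-Lipschitz and let $\pi,\pi'$ be equally skilled. By Lemma~\ref{lem:few}, and after exchanging the populations and the sign of $f$ if necessary, we may assume that $\pi$ has support $\{s_1,\dots,s_k\}$ with $2k\leq n+1$. Define
\[ g(s)=\sum_{i}d(s,s_i),\qquad h(s)=\max_i\Big\{f(s_i)+\sum_{l\neq i}d(s,s_l)\Big\}. \]
Then $g\in k\mathcal V$ and $h\in(k-1)\mathcal V$. The difference $h(s)-g(s)=\max_i\{f(s_i)-d(s,s_i)\}$ is at most $f(s)$, with equality on the support of $\pi$. Therefore
\[ \int f\,d(\pi-\pi')\leq\int h\,d(\pi-\pi')+\int g\,d(\pi'-\pi)\leq(2k-1)D_\infty. \]
Finally, $2k-1\leq n$, and $2k-1\leq n-1$ if $n$ is even.

(3) We use the following lemma, proved in the next subsection.

\begin{lemma}\label{lem:key}
For every $\ep>0$ there is $C_\ep$ with the following property. Let $\mu$ be a signed measure of total mass zero on a set $X\subseteq\Re^n$ of at most $n+1$ points. Suppose that
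\begin{equation}\label{eq:hyp}
\Big|\int|a\cdot x-t|\,d\mu(x)\Big|\leq\beta\|a\|_\infty\quad\text{for all }a\in\Re^n,\ t\in\Re.
\end{equation}
Then $\int f\,d\mu\leq C_\ep n^{1+\ep}\beta$ for every $f:X\to\Re$ that is $1$-Lipschitz for $\|\cdot\|_1$.
\end{lemma}

By Lemma~\ref{lem:few}, it suffices to consider $\mu=\pi-\pi'$ supported on at most $n+1$ signals. If $\|a\|_\infty\leq1/2$, then $|a\cdot s-t|$ is the wage for the menu $\{a-t\mathbf 1,\,t\mathbf 1-a\}$. So \eqref{eq:hyp} holds with $\beta=2D_2$. A function that is $1$-Lipschitz for $d$ is $\frac12$-Lipschitz for $\|\cdot\|_1$. Hence $I\leq C_\ep n^{1+\ep}D_2$. \qed

\subsection{Proof of Lemma~\ref{lem:key}}

We approximate $f$ by a sum of smooth functions of a few linear forms, which we call packets. Hypothesis \eqref{eq:hyp} bounds the integral of a packet by its mass times its slope, up to a small power of $n$. To build the approximation we cut the set of points into cells, and proceed recursively in each cell. The difficulty is that cutting out a cell may require a much larger slope than that of the packets used inside it. We deal with this by pooling $b$ packets from different cells into one. Up to small factors, pooling multiplies their slope by $\sqrt b$ and divides their total mass by $\sqrt b$.

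Appending zero coordinates shows that it is enough to treat large $n$. We fix $0<\ep\leq1/200$, and prove the bound $Cn^{1+111\ep}\beta$ for all $n$ that are large enough in terms of $\ep$. Throughout, $C$ denotes constants that depend only on $\ep$. Set
\[ \rho=n^\ep,\qquad \g=n^{\ep^2},\qquad \ell=\lceil40/\ep^2\rceil,\qquad J=\lceil12/\ep\rceil. \]
Thus $\g^\ell\geq n^{40}$ and $\g^{9J}\rho\leq n^{110\ep}$. Distances in $\Re^n$ are measured with $\|\cdot\|_1$, and $|\cdot|$ is the Euclidean norm. The \df{slope} of a matrix is the largest absolute value of its entries.

\subsubsection*{Packets}
A \df{packet} of rank $q\leq J\ell^2+2$ is a function given in the form
\[ g(x)=\Psi(Bx-t), \]
where $B$ is a $q\times n$ matrix, $t\in\Re^q$, and the \df{profile} $\Psi:\Re^q\to\Re$ is smooth with compact support. Its slope is that of $B$. Its \df{mass} $\|g\|=\|\Psi\|$ is defined by
\[ \|\Psi\|^2=\sum_{\nu}\int|\partial^\nu\Psi(u)|^2\Big(1+\frac{|u|^2}{\rho^2}\Big)du, \]
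where the sum is over derivatives of order at most $r=J\ell^2+\ell+4$.

We use three elementary facts. By the Sobolev inequality, all derivatives of $\Psi$ of order at most $\ell$ are bounded by $C\|\Psi\|$. Translating a profile by $u$ multiplies its squared mass by at most $2(1+|u|^2/\rho^2)$. And the product of two packets is a packet, if the sum of their ranks is allowed; its mass is at most the product of the masses, and its slope is the larger of the slopes.

The next estimate uses the Radon transform, as in the study of two-layer networks by \citet{owss}.

\begin{lemma}\label{lem:packet}
Under \eqref{eq:hyp}, every packet satisfies $|\int g\,d\mu|\leq C\sqrt\rho\,\beta\,\|g\|\slope(g)$.
\end{lemma}

\begin{proof}
We may assume that $q$ is odd, by adding a zero row to $B$ and a fixed bump function of the new variable to the profile.

Suppose first that $\Psi$ vanishes outside the ball of radius $R$ around zero. For a unit vector $\omega\in\Re^q$, let $\phi_\omega$ be the derivative of order $q-1$ of $\tau\mapsto\int_{\omega\cdot u=\tau}\Psi$. It is supported in $[-R,R]$, and its Fourier transform is $\pm|\tau|^{q-1}\hat\Psi(\tau\omega)$. Fourier inversion and Plancherel's theorem, in polar coordinates, give
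\[ \Psi(u)=c_q\int\phi_\omega(\omega\cdot u)\,d\omega,\qquad \int\|\phi_\omega''\|_{L^2}^2\,d\omega=c_q'\int|\xi|^{q+3}|\hat\Psi(\xi)|^2d\xi. \]
Now $\phi_\omega(y)=\frac12\int\phi_\omega''(\tau)|y-\tau|\,d\tau$, and $\|B^{\top}\omega\|_\infty\leq\sqrt q\slope(g)$. By \eqref{eq:hyp} and the Cauchy--Schwarz inequality,
\[ \Big|\int g\,d\mu\Big|\leq C\beta\slope(g)\int\|\phi_\omega''\|_{L^1}\,d\omega\leq C\beta\slope(g)\sqrt R\,\|\Psi\|_{H^r}, \]
where $\|\cdot\|_{H^r}$ is the unweighted Sobolev norm.

In general, use a smooth dyadic partition of unity to write $\Psi=\sum_{i\geq0}\Psi_i$, with $\Psi_i$ supported where $|u|\leq2^{i+1}\rho$ and, if $i\geq1$, where $|u|\geq2^{i-1}\rho$. Then $\|\Psi_i\|_{H^r}\leq C2^{-i}\|\Psi\|$. Apply the previous bound to each $\Psi_i$ and sum.
\end{proof}

\subsubsection*{Cells}
Fix a smooth $\psi\geq0$ supported in $(-1,1)$, with $\sum_{z\in\Z}\psi(u-z)=1$. For $u\in\Re^q$ write $\psi(u)=\prod_i\psi(u_i)$. Let $Y\subseteq\Re^n$ have $K\leq n+1$ points, and let $U$ be a matrix with $q\leq\ell^2$ rows and slope at most $n$. For $z\in\Z^q$, define a \df{window} and a \df{cell} by
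\[ \psi_z(x)=\psi(Ux-z),\qquad Y_z=\{y\in Y:\|Uy-z\|_\infty\leq2\}. \]
The windows sum to one, and each is a packet of mass at most $C$. Each point of $Y$ lies in at most $5^q$ cells. Say that $x$ is \df{near} $y$ if $\|x-y\|_1\leq n^{-2}$. Then
\begin{equation}\label{eq:near}
\text{if $x$ is near $y\in Y$ and $\psi_z(x)\neq0$, then $y\in Y_z$.}
\end{equation}

Let $\bar y$ be the mean of $Y$, and define its \df{spread} $\sigma(Y)\geq0$ by
\[ \sigma(Y)^2=\max_{\|a\|_\infty\leq1}\frac1K\sum_{y}(a\cdot(y-\bar y))^2=\max_{\|a\|_\infty\leq1}\frac1{2K^2}\sum_{y,y'}(a\cdot(y-y'))^2. \]
The definition gives, for nonempty $Y'\subseteq Y$,
\begin{equation}\label{eq:sigma}
\sigma(Y)\leq\diam Y\leq\sqrt{2K}\,\sigma(Y),\qquad |Y'|\,\sigma(Y')^2\leq K\sigma(Y)^2.
\end{equation}

A seminorm $N$ on $\Re^n$ is \df{admissible} if $N(v)^2=\sum_ic_i(a_i\cdot v)^2$, a finite sum with $c_i\geq0$, $\sum_i c_i\leq1$ and $\|a_i\|_\infty\leq1$. Such a seminorm satisfies $N\leq\|\cdot\|_1$. The squares of admissible seminorms form a compact convex set of quadratic forms. We replace them by matrices with few rows, using a standard random projection.

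\begin{lemma}\label{lem:proj}
If $N$ is admissible, there is an $\ell\times n$ matrix $R_N$ of slope at most $\g^2$ with $N(y-y')\leq\|R_N(y-y')\|_\infty$ for all $y,y'\in Y$.
\end{lemma}

\begin{proof}
Let the rows be independent copies of $\g\sum_i\sqrt{c_i}\,\xi_ia_i$, where the $\xi_i$ are independent standard normal variables. Each entry has variance at most $\g^2$, so the slope exceeds $\g^2$ with probability at most $2\ell n e^{-\g^2/2}$. The coordinates of $R_Nv$ are independent centered normal variables with variance $\g^2N(v)^2$. So the inequality fails for a given pair with probability at most $\g^{-\ell}\leq n^{-40}$. A union bound completes the proof.
\end{proof}

\subsubsection*{Approximation at one scale}
For a packet $g$, and a finite sum of packets $G=\sum g$, define
\[ \la_Y(g)=\max\{\slope(g),\ \rho/\sigma(Y),\ n^{-2}\},\qquad \operatorname{cost}_Y(G)=\sum_g\|g\|\,\la_Y(g). \]
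The empty sum has cost zero.

\begin{lemma}\label{lem:approx}
Let $Y$ have $K\leq n+1$ points and diameter at most $n^{10}$. Let $f:Y\to[0,n^2]$ be $1$-Lipschitz, with $f(y)=f(y')$ whenever $\|y-y'\|_1\leq1$. Suppose that $K\sigma(Y)<(\rho/3)^j$, for an integer $0\leq j\leq J$. Then there are $y_0\in Y$ and a finite sum of packets $G$, empty if $f$ is constant, such that:
\begin{enumerate}
\item[(a)] $|f(y_0)+G(x)-f(y)|\leq jn^{-25}$ whenever $x$ is near $y\in Y$;
\item[(b)] each packet $\Psi(Bx-t)$ of $G$ has rank at most $j\ell^2$ and slope at most $n$, and $\|By-t\|_\infty\leq3^jn^{12}$ for $y\in Y$;
\item[(c)] $\operatorname{cost}_Y(G)\leq\g^{9j}\rho K$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is nothing to prove if $f$ is constant. Otherwise $K\geq2$ and $\diam Y>1$, so that $K\sigma(Y)\geq1$ by \eqref{eq:sigma}. This settles the case $j=0$, and we proceed by induction. Translate $Y$ so that its mean is zero, choose any $y_0\in Y$, and write
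\[ \sigma=\sigma(Y),\qquad \La=\rho/\sigma,\qquad \Omega=\g^{9(j-1)}\rho. \]
By \eqref{eq:sigma}, $\La\leq\rho\sqrt{2K}$. Hence $\g^3\La\leq n$.

\smallskip
\emph{Step 1: cells to which the induction applies.}
Choose an admissible $N_0$ that maximizes $\sum_{y,y'}\log(1+\La^2N_0(y-y')^2)$. For $\|a\|_\infty\leq1$, the first-order condition in the direction of the form $(a\cdot v)^2$ is
\[ \sum_{y,y'}\frac{\La^2(a\cdot(y-y'))^2}{1+\La^2N_0(y-y')^2}\leq\sum_{y,y'}\frac{\La^2N_0(y-y')^2}{1+\La^2N_0(y-y')^2}\leq K^2. \]
Let $U_0=\La R_{N_0}$. Two points in one cell of $U_0$ satisfy $\La N_0(y-y')\leq4$. So every nonempty subset $Y'$ of such a cell has $2\La^2|Y'|^2\sigma(Y')^2\leq17K^2$, and hence
\[ |Y'|\,\sigma(Y')\leq3K\sigma/\rho<(\rho/3)^{j-1}. \]
The induction hypothesis therefore applies to $Y'$.

\smallskip
\emph{Step 2: refining the cells.}
We work in rounds. A round starts with a matrix $U$ and a set of \df{active} cells of $U$. At first $U=U_0$, and all its nonempty cells are active.

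For each active cell $Y_z$, the induction hypothesis gives a point $y_z$ and a sum $G_z$. For a packet $g$ of $G_z$, with matrix $B_g$, write $\la_g=\la_{Y_z}(g)$. We have $\sum_z\sum_g\|g\|\la_g\leq\Omega\sum_z|Y_z|\leq C\Omega K$. So, for a suitable constant $C_0$, the seminorm defined by
\begin{equation}\label{eq:N}
N(v)^2=\frac1{C_0\Omega K}\sum_z\sum_{g\text{ in }G_z}\frac{\|g\|}{\la_g}\,|B_gv|^2
\end{equation}
is admissible. Obtain $U'$ by appending the rows of $\g\La R_N$ to $U$. Its slope is at most $\g^3\La$.

The \df{children} of an active cell $Y_z$ are the nonempty cells $Y_\zeta$ of $U'$ with $\zeta=(z,z')$. They are subsets of $Y_z$. Let $c_\zeta$ be the mean of $Y_\zeta$. By \eqref{eq:near} and Lemma~\ref{lem:proj}, if $x$ is near a point of $Y$ and $\psi_\zeta(x)\neq0$, then
\begin{equation}\label{eq:small}
N(x-c_\zeta)\leq n^{-2}+\frac4{\g\La}\leq\frac5{\g\La}.
\end{equation}
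A child is \df{retired} if $|Y_\zeta|\geq|Y_z|/\g$. Each active cell has at most $C\g$ retired children. The other children are the active cells of the next round, whose matrix is $U'$.

Active cells shrink by a factor $\g$ in each round. So none is left after $\ell-1$ rounds, and all the matrices have at most $\ell^2$ rows. By \eqref{eq:near}, the windows of the retired cells from all rounds sum to one at every $x$ near a point $y\in Y$. Writing $z$ for the parent of $\zeta$, it follows that
\begin{equation}\label{eq:decomp}
f(y_0)+\sum_{\zeta\text{ retired}}(f(y_z)-f(y_0))\psi_\zeta(x)+\sum_{\zeta\text{ retired}}\ \sum_{g\text{ in }G_z}\psi_\zeta(x)g(x)
\end{equation}
is within $(j-1)n^{-25}$ of $f(y)$. It remains to replace the two sums by a sum of packets of small cost. As there are fewer than $\ell$ rounds, we fix one round, with its $U'$ and $N$.

\smallskip
\emph{Step 3: the terms that need no pooling.}
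The part of the first sum in \eqref{eq:decomp} that comes from this round is a single packet, with matrix $U'$ and profile $\sum_\zeta(f(y_z)-f(y_0))\psi(u-\zeta)$. The supports of the summands have bounded overlap, and the coefficients are at most $\min\{\sqrt{2K}\sigma,n^2\}$ in absolute value. By the definition of $\sigma$,
\[ \sum_\zeta\Big(1+\frac{|\zeta|^2}{\rho^2}\Big)\leq C\sum_{y\in Y}\Big(1+\frac{|U'y|^2}{\rho^2}\Big)\leq C\g^6K. \]
The cost of this packet is thus at most
\[ C\g^3\sqrt K\,\min\{\sqrt K\sigma,n^2\}\,(\g^3\La+n^{-2})\leq C\g^6\rho K. \]

In the second sum, we keep every term with $\la_g\geq\La$. Such a term is a packet of mass at most $C\|g\|$, and $\la_Y(\psi_\zeta g)\leq\g^3\la_g$. Each $g$ occurs with at most $C\g$ windows. So these terms cost at most $C\g^4\Omega K$ in total.

\smallskip
\emph{Step 4: sampling the remaining terms.}
Consider a remaining packet $g(x)=\Psi(B_gx-t)$, which we may assume has positive mass. By (b) and the bound on $\diam Y$, we have $\|t\|_\infty\leq3^{j-1}n^{12}+n^{11}$. If $|t_i|\leq1$, absorb $t_i$ into the profile. Otherwise multiply $t_i$ and the $i$th row of $B_g$ by a number in $[1,2)$ that makes $|t_i|$ a power of two, and rescale the profile to compensate. This gives
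\[ g(x)=\|g\|\,\Phi_g(\tilde B_gx-t_g), \]
where $\|\Phi_g\|\leq C$, $\slope(\tilde B_g)\leq2\la_g$, and $|\tilde B_gv|\leq2|B_gv|$ for all $v$.

Sort the remaining terms $\psi_\zeta g$ into classes, according to the vector $t=t_g$ and the powers of two $\la$ and $\kappa$ with $\la\leq\la_g<2\la$ and $\kappa\leq|Y_z|<2\kappa$. Since $n^{-2}\leq\la_g<\La\leq n$, there are at most $(C\log n)^C\leq\g$ classes. Fix a class, and let $P$ be the sum of its terms.

The retired cells that occur in the class have at least $\kappa/\g$ points each. So their number is at most $m=\lceil C_1\g K/\kappa\rceil$, for a constant $C_1\geq1$. Assign them to distinct slots among $m$ slots. For each of these cells, the packets $g$ that accompany it in the class have total mass at most $M=2\Omega\kappa/\la$, by (c). Note that
\begin{equation}\label{eq:mM}
\g\Omega K/\la\leq mM\leq C\g\Omega K/\la\leq n^5.
\end{equation}

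A \df{draw} $(\zeta,c,B,\Phi)$ is generated as follows. Choose a slot uniformly. If it holds a cell $Y_\zeta$, choose each accompanying $g$ with probability $\|g\|/M$, and return $(\zeta,c_\zeta,\tilde B_g,\Phi_g)$. If the slot is empty, or no $g$ is chosen, return $(0,0,0,0)$. Then
\[ P(x)=mM\,\E[\psi_\zeta(x)\Phi(Bx-t)]. \]
A given $g$ is drawn with probability at most $C\g\|g\|/(mM)\leq C\|g\|\la/(\Omega K)$. So \eqref{eq:N} implies that, for all $v\in\Re^n$,
\begin{equation}\label{eq:B}
\E|Bv|^2\leq C\la^2N(v)^2.
\end{equation}
By Jensen's inequality, for all $a\in\Re^n$,
\begin{equation}\label{eq:c}
\E(a\cdot c)^2\leq\frac{\g}{m\kappa}\sum_\zeta\sum_{y\in Y_\zeta}(a\cdot y)^2\leq C\sigma^2\|a\|_\infty^2.
\end{equation}

Set $b=\lfloor(\La/\la)^2\rfloor\geq1$. By \eqref{eq:sigma}, any term of the class has $2\la>\la_g\geq\rho/\sigma(Y_z)\geq\La\sqrt{\kappa/K}$. Hence $b\leq4K/\kappa$, and so $\ell b+1\leq m$.

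\smallskip
\emph{Step 5: pooling.}
For $h\in\{0,b,2b,\dots,\ell b\}$, take independent draws $(\zeta_l,c_l,B_l,\Phi_l)$, $l=0,\dots,h$, and let $B'_1,\dots,B'_h$ be the matrices of $h$ further independent draws. Define
\[ V=\sum_{l=0}^hB_l-\sum_{l=1}^hB'_l,\qquad H(x)=\sum_{l=0}^h\psi_{\zeta_l}(x)\,\Phi_l\big(Vx-t-(V-B_l)c_l\big). \]
For each outcome, $H$ is a \emph{single} packet. Its argument is $(U'x,Vx-t)$, and its profile is
\begin{equation}\label{eq:profile}
(u,u')\mapsto\sum_{l=0}^h\psi(u-\zeta_l)\,\Phi_l\big(u'-(V-B_l)c_l\big).
\end{equation}
There are finitely many outcomes, so $P_h=\frac{mM}{h+1}\E H$ is a finite sum of packets. By symmetry among the draws $0,\dots,h$,
\[ P_h(x)=mM\,\E\Big[\psi_{\zeta_0}(x)\,\Phi_0\Big(B_0x-t+\sum_{l=1}^h(B_l-B_l')(x-c_0)\Big)\Big]. \]
Thus $P_0=P$, and $P_h$ is a noisy version of $P$.

We remove the noise by Richardson extrapolation. Let $x$ be near a point of $Y$, and condition on a draw $0$ with $\Phi_0\neq0$ and $\psi_{\zeta_0}(x)\neq0$. Let $\xi_1,\dots,\xi_\ell$ be independent copies of $\sum_{l=1}^b(B_l-B'_l)(x-c_0)$. The summands are independent and centered, so \eqref{eq:B} and \eqref{eq:small} give
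\[ \E|\xi_i|^2\leq Cb\la^2(\g\La)^{-2}\leq C\g^{-2}. \]
Write $\nabla_\xi\Phi(u)=\Phi(u+\xi)-\Phi(u)$. For every $u$,
\[ \Big|\sum_{i=0}^\ell(-1)^i\binom\ell i\E\,\Phi_0(u+\xi_1+\dots+\xi_i)\Big|=\big|\E\,\nabla_{\xi_1}\cdots\nabla_{\xi_\ell}\Phi_0(u)\big|\leq C\g^{-\ell}, \]
since the derivatives of $\Phi_0$ of order $\ell$ are bounded by $C$. With \eqref{eq:mM}, we obtain
\begin{equation}\label{eq:extrap}
\Big|P(x)-\sum_{i=1}^\ell(-1)^{i+1}\binom\ell iP_{ib}(x)\Big|\leq Cn^{-35}.
\end{equation}

Next we bound the cost. Let $h=ib$ with $1\leq i\leq\ell$, so that $h\la^2\leq\ell\La^2$ and $\sqrt{h+1}\geq\La/\la$. Call an outcome \df{good} if $\slope(V)\leq\g\La$ and no slot is chosen more than $\g$ times in the draws $0,\dots,h$. We have $\slope(B_0)\leq4\La$, and each entry of $V-B_0$ is a sum of $h$ independent centered variables bounded by $8\la$. By Hoeffding's inequality, the first condition fails with probability at most $Cne^{-\g^2/C}$. Since $h+1\leq m$, the second fails with probability at most $m/\lfloor\g\rfloor!$. Both bounds are below $n^{-50}$. As $|H|\leq C(h+1)$ everywhere, deleting the outcomes that are not good changes $P_h$ by at most $Cn^{-45}$. We delete them.

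For a good outcome, each point lies in the support of at most $C\g$ summands of \eqref{eq:profile}. Therefore
\[ \|H\|^2\leq C\g\sum_{l=0}^h\Big(1+\frac{|\zeta_l|^2+|(V-B_l)c_l|^2}{\rho^2}\Big). \]
We bound the expectation of the right side over all outcomes. Since $|\zeta_l|\leq|U'c_l|+C$, inequality \eqref{eq:c} gives $\E|\zeta_l|^2\leq C\g^6\rho^2$. By independence and \eqref{eq:c},
\[ \E|(V-B_l)c_l|^2\leq2h\,\E|B_1c_0|^2\leq Ch\la^2\sigma^2\leq C\rho^2. \]
So $\E[\|H\|\mathbf 1_{\text{good}}]\leq C\g^{7/2}\sqrt{h+1}$. A good outcome also has $\la_Y(H)\leq\g^3\La$, because $n^{-2}\leq\la_g<\La$. By \eqref{eq:mM}, what remains of $P_h$ costs at most
\[ \frac{mM}{h+1}\cdot C\g^{7/2}\sqrt{h+1}\cdot\g^3\La\leq C\g^{13/2}mM\la\leq C\g^{15/2}\Omega K. \]

\smallskip
\emph{Step 6: collecting the terms.}
Let $G$ consist of the packets of Step 3 and, for each class, the combination in \eqref{eq:extrap} restricted to good outcomes, over all rounds. Its cost is at most $C\g^{17/2}\Omega K\leq\g^9\Omega K$, which is (c). The error added to \eqref{eq:decomp} is at most $C\g n^{-35}\leq n^{-25}$, which gives (a). Ranks have grown by at most $\ell^2$, and all slopes are at most $n$. On $Y$, each coordinate of the argument of each packet is at most $2(3^{j-1}n^{12}+n^{11})+n^{11}\leq3^jn^{12}$ in absolute value. This is (b).
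\end{proof}

\subsubsection*{Combining the scales}
We now prove Lemma~\ref{lem:key}. Let $f$ maximize $\int f\,d\mu$ among the $1$-Lipschitz functions on $X$, and call the maximum $Q$.

Order the distinct values of $f$. There are at most $n$ gaps between consecutive values. For $i\in\Z$, let $f_i(x)$ be the total length of those gaps below $f(x)$ whose length is in $(n^i,n^{i+1}]$. Then $f=\min f+\sum_if_i$, and we keep only the indices $i$, at most $n$ of them, with $f_i\neq0$. Each $f_i$ is $1$-Lipschitz, takes values in $[0,n^{i+2}]$, and satisfies $f_i(x)=f_i(x')$ whenever $\|x-x'\|_1\leq n^i$.

List $X$ as $x_1,x_2,\dots$, always choosing next a point that is farthest from those already listed. Let $\tau_l$ be the distance from $x_l$ to its predecessors, with $\tau_1=\infty$. Let $X_i=\{x_l:\tau_l>n^{i-3}\}$. Every point of $X$ is within $n^{i-3}$ of $X_i$.

Choose $w\in[-1,1]^n$ with $|w\cdot(x-x')|\geq n^{-4}\|x-x'\|_1$ for all $x,x'\in X$. Such a $w$ exists: conditioning on all coordinates but one in which $x-x'$ is largest, we see that a uniformly random $w$ fails for a given pair with probability at most $n^{-3}$.

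Fix $i$, and measure both distances and function values in units of $n^i$. This does not change the product of the mass and the slope of a packet. The cells $Y_z$ of $X_i$ for the one-row matrix $n^{-5}w$ have diameter at most $4n^9\leq n^{10}$. Hence $|Y_z|\sigma(Y_z)<(\rho/3)^J$. Apply Lemma~\ref{lem:approx} to $f_i$ on each nonempty cell, with $j=J$, to obtain $y_z$ and $G_z$. Put
\[ \tilde f_i=\sum_z\psi_z\cdot\big(f_i(y_z)+G_z\big). \]
By \eqref{eq:near}, $|\tilde f_i(x)-f_i(y)|\leq Jn^{-25}$ whenever $x$ is near $y\in X_i$.

Let $K_i$ be the sum of $|Y_z|$ over the cells with at least two points. The other cells have $G_z=0$. There are at most $5(n+1)$ terms $\psi_zf_i(y_z)$, each with mass at most $Cn^2$ and slope at most $n^{-5}$. So the packets of $\tilde f_i$ satisfy
\begin{equation}\label{eq:total}
\sum_g\|g\|\slope(g)\leq Cn^{110\ep}K_i+Cn^{-2}.
\end{equation}

We claim that $\tilde f_i-f_i$ is $n^{-6}$-Lipschitz on $X$. It is bounded on $X$ by $Jn^{-25}$, which proves the claim for pairs at distance at least $n^{-3}$. For a closer pair, $f_i$ takes the same value at both points, and the segment between them is within $2n^{-3}$ of some $y\in X_i$. All slopes are at most $n$, and $K_i\leq5(n+1)$. So \eqref{eq:total} bounds the second derivative of $\tilde f_i$ in any unit direction by $n^3$. By Taylor's formula with step $n^{-10}$, the derivative of $\tilde f_i$ along the segment is at most $2Jn^{-15}+n^{-7}\leq n^{-6}$ in absolute value. This proves the claim.

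Return to the original units. In a cell at scale $i$, every point $x_l$ other than the earliest has $n^{i-3}<\tau_l\leq n^{i+10}$. For a given $l$ this happens for at most $13$ values of $i$, and in at most $5$ cells for each. Hence $\sum_iK_i\leq130(n+1)$. By Lemma~\ref{lem:packet} and \eqref{eq:total},
\[ \sum_i\int\tilde f_i\,d\mu\leq Cn^{1+111\ep}\beta. \]
By the claim, $f-\sum_i\tilde f_i$ is $\frac12$-Lipschitz on $X$. Therefore $Q\leq Cn^{1+111\ep}\beta+Q/2$, which proves the lemma. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Let $\mu\neq0$ be a signed measure on at most $n+1$ points in the relative interior of $\Delta(\Theta)$, with $\int s\,d\mu=0$. Move all its atoms but one slightly, so that they become linearly independent. Then move the last atom so that the resulting measure $\mu'$, with the same weights, has $\int s\,d\mu'=0$. Let $\T$ be the support of $\mu'$. The differences of equally skilled populations on $\T$ are exactly the measures $c\mu'$ with $|c|\leq c^*$, where $1/c^*$ is the total positive mass of $\mu$.

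So, as the perturbation vanishes, $I/c^*$ converges to the supremum of $|\int f\,d\mu|$ over $1$-Lipschitz $f$, and $D_k/c^*$ converges to the supremum of $|\int v_A\,d\mu|$ over menus with at most $k$ actions. It therefore suffices to compare these suprema for a suitable $\mu$. Below, $o$ is the uniform distribution on $\Theta$, and $h>0$ is small.

(1) Let $s_i=o+ih(e_1-e_2)$ for $i=0,\dots,n$, and
\[ \mu=\sum_{i=1}^{n-1}(-1)^i(\delta_{s_{i-1}}-2\delta_{s_i}+\delta_{s_{i+1}}). \]
The second differences of $v_A(s_i)$ are nonnegative and sum to at most $2h$. So $|\int v_A\,d\mu|\leq2h$. The $1$-Lipschitz function $f(s_i)=(-1)^{i+1}h/2$ has $\int f\,d\mu=2h(n-1)$.

(2) Let $m=\lfloor n/2\rfloor$, $u_j=h(e_j-e_n)$, and
\[ \mu=\sum_{j=1}^m2^j\big(\delta_o-2\delta_{o+2^{-j}u_j}+\delta_{o+2^{1-j}u_j}\big). \]
The menu that consists of $0$ and the actions $e_j-(1/n+2^{-j}h)\mathbf 1$ has $\int v_A\,d\mu=mh$.

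Now let $|A|\leq k$, and let $g_1,g_2,\dots$ be the at most $k-1$ gaps between consecutive values of $a\cdot o$, $a\in A$. The function $\tau\mapsto v_A(o+\tau u_j)$ is convex, with slopes in $[-h,h]$. Only its kinks in $(0,2^{1-j})$ contribute to the $j$th term of $\int v_A\,d\mu$. A kink at $\tau$, where the slope rises by $\kappa\leq2h$, contributes between $0$ and $2^j\kappa\tau$. The number $\kappa\tau$ is the amount by which $a\cdot o$ falls when the optimal action changes at the kink, and it is less than $2^{2-j}h$. For a given $j$, these falls are sums of disjoint sets of gaps. Hence
\[ 0\leq\int v_A\,d\mu\leq\sum_i\ \sum_{j:\,2^jg_i<4h}2^jg_i\leq8h(k-1). \]

(3) Let $m=\lfloor(n+1)/6\rfloor$, let $u_l=h(e_l-\frac13(e_1+e_2+e_3))$ for $l=1,2,3$, and let
\[ \mu=\sum_{j=1}^m2^j\sum_{l=1}^3\big(\delta_{o+2^{-j}u_l}-\delta_{o-2^{-j}u_l}\big). \]
Since $u_1+u_2+u_3=0$, the $j$th term integrates every linear function to zero. The menu $\{e_1,e_2,e_3\}$ has $\int v_A\,d\mu=mh$.

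If $A=\{a,a'\}$, then $v_A(s)$ is a linear function plus $|c\cdot s|$, where $c=(a-a')/2$ is normalized. Let $t=|c\cdot o|$, and note that $|c\cdot u_l|\leq2h/3$. If $2^jt\geq2h/3$, then $c\cdot s$ does not change sign on the six points of the $j$th term, which therefore contributes zero. In any case that term contributes at most $6\cdot2^jt$ in absolute value. Summing over the $j$ with $2^jt<2h/3$ gives $|\int v_A\,d\mu|\leq8h$. \qed

\subsection{Proof of Corollary~\ref{cor:kg}}

We have $W_A=v_A$ on $\partial T$. So a linear function within $\eta$ of $W_A$ on $T$ is within $\eta$ of $v_A$ on $\partial T$. Conversely, suppose that $|v_A(s)-\al\cdot s|\leq\eta$ on $\partial T$. Every $p\in T$ is a convex combination of extreme points. This gives $W_A(p)\geq\al\cdot p-\eta$. As $v_A$ is convex, it also gives $v_A(p)\leq\al\cdot p+\eta$ throughout $T$, and hence $W_A(p)\leq\al\cdot p+\eta$. The distance from $W_A$ to the linear functions is thus $F(A)$, computed for the Borel set $\partial T$. Now apply parts (1) and (3) of Theorem~\ref{thm:main}. \qed

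\begin{thebibliography}{99}

\bibitem[Aigner and Cain(1977)]{aigner}
\textsc{Aigner, D.~J. and G.~G. Cain} (1977): ``Statistical theories of discrimination in labor markets,'' \emph{Industrial and Labor Relations Review}, 30, 175--187.

\bibitem[Blackwell(1953)]{blackwell}
\textsc{Blackwell, D.} (1953): ``Equivalent comparisons of experiments,'' \emph{Annals of Mathematical Statistics}, 24, 265--272.

\bibitem[Bubeck et~al.(2020)]{belm}
\textsc{Bubeck, S., R.~Eldan, Y.~T. Lee, and D.~Mikulincer} (2020): ``Network size and weights size for memorization with two-layers neural networks,'' arXiv:2006.02855.

\bibitem[Chambers and Echenique(2021)]{ce}
\textsc{Chambers, C.~P. and F.~Echenique} (2021): ``A characterisation of `Phelpsian' statistical discrimination,'' \emph{Economic Journal}, 131, 2018--2032. Statements are quoted from arXiv:1808.01351 (2018).

\bibitem[Doss et~al.(2023)]{dwyz}
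\textsc{Doss, N., Y.~Wu, P.~Yang, and H.~H. Zhou} (2023): ``Optimal estimation of high-dimensional Gaussian location mixtures,'' \emph{Annals of Statistics}, 51, 62--95.

\bibitem[Escud\'e et~al.(2022)]{eosv22}
\textsc{Escud\'e, M., P.~Onuchic, L.~Sinander, and Q.~Valenzuela-Stookey} (2022): ``Statistical discrimination and statistical informativeness,'' arXiv:2205.07128.

\bibitem[Escud\'e et~al.(2025)]{eosv25}
\textsc{Escud\'e, M., P.~Onuchic, L.~Sinander, and Q.~Valenzuela-Stookey} (2025): ``Misperception and informativeness in statistical discrimination,'' arXiv:2508.20053.

\bibitem[Gensbittel et~al.(2022)]{gpr}
\textsc{Gensbittel, F., M.~Peski, and J.~Renault} (2022): ``Value-based distance between information structures,'' \emph{Theoretical Economics}, 17, 1225--1267.

\bibitem[Kamenica and Gentzkow(2011)]{kg}
\textsc{Kamenica, E. and M.~Gentzkow} (2011): ``Bayesian persuasion,'' \emph{American Economic Review}, 101, 2590--2615.

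\bibitem[Koshevoy and Mosler(1998)]{km}
\textsc{Koshevoy, G. and K.~Mosler} (1998): ``Lift zonoids, random convex hulls and the variability of random vectors,'' \emph{Bernoulli}, 4, 377--399.

\bibitem[Niles-Weed and Shkrob(2026)]{nws}
\textsc{Niles-Weed, J. and J.~Shkrob} (2026): ``Nearly sharp comparison results for sliced and max-sliced Wasserstein distances,'' arXiv:2608.13374.

\bibitem[Ongie et~al.(2020)]{owss}
\textsc{Ongie, G., R.~Willett, D.~Soudry, and N.~Srebro} (2020): ``A function space view of bounded norm infinite width ReLU nets: The multivariate case,'' in \emph{International Conference on Learning Representations}.

\bibitem[Phelps(1972)]{phelps}
\textsc{Phelps, E.~S.} (1972): ``The statistical theory of racism and sexism,'' \emph{American Economic Review}, 62, 659--661.

\bibitem[Rockafellar(1970)]{rockafellar}
\textsc{Rockafellar, R.~T.} (1970): \emph{Convex Analysis}, Princeton University Press.

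\bibitem[Torgersen(1991)]{torgersen}
\textsc{Torgersen, E.} (1991): \emph{Comparison of Statistical Experiments}, Cambridge University Press.

\end{thebibliography}

\end{document}
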